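\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\st}{\operatorname{\mathsf{star}}}
\newcommand{\ann}{\operatorname{\mathsf{ann}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
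\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title{The prime spectrum and PI degree of nilCoxeter cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cN_W$ be the nilCoxeter algebra of a finitely generated Coxeter
group $W$, finite or infinite, and let $\kk$ be a field. We determine
the prime spectrum and the polynomial identity (PI) degree of the ring
$\Ext^*_{\kk\cN_W}(\kk,\kk)$. The PI degree is an explicit power of two.
For $S_n$ it is Benson's value $2^{n-2}$, but in general it depends on
whether $\kk$ has characteristic two. Over an algebraically closed
field we classify the simple modules, whose dimensions are exactly the
powers of two up to the PI degree. We also show that the ring has the
same depth as the face ring of the nerve of $W$, and that it is
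Gorenstein over every field if and only if $W$ is a virtual Poincar\'e
duality group.
\end{abstract}

\maketitle

\section{Introduction}

The nilCoxeter algebra $\cN_W$ of a Coxeter system $(W,S)$ is obtained
by keeping the braid relations of $W$ and making the generators square
to zero. It goes back to the divided difference operators of Bernstein,
Gelfand and Gelfand~\cite{BGG}; see also Fomin and Stanley~\cite{FS}.
For $W=S_n$, Benson~\cite{Benson} found a presentation of the ring
$Z\cong\Ext^*_{\cN_W}(\bZ,\bZ)$. He proved that it is a semiprime
Noetherian affine PI ring, with Gelfand--Kirillov dimension $n-1$ and
PI degree $2^{n-2}$ over every field. He also indicated the shape of the
presentation in other types, and noticed that characteristic two is
exceptional for $B_2$, but gave no general value for the PI degree.
We find this value for all Coxeter groups and all fields.

Throughout, $S$ is finite, but $W$ need not be. A subset $J\subseteq S$
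is \emph{spherical} if it generates a finite group $W_J$. For such a
subset, define $h(J)$ and $c(J)$ by adding up the following numbers over
the connected components of its Coxeter diagram.
\begin{equation}\label{eq:table}
\begin{array}{l|cc}
\text{type}&h&c\\ \hline
A_r,\ \ D_r\ (r\text{ odd}),\ \ E_6,\ \ I_2(m)\ (m\text{ odd})&1&1\\
B_r\ (r\text{ even}),\ \ D_r\ (r\text{ even}),\ \ E_8,\ \ H_4,\ \
 I_2(m)\ (m\text{ even})&2&2\\
B_r\ (r\ge3\text{ odd}),\ \ E_7,\ \ H_3&2&3\\
F_4&3&4
\end{array}
\end{equation}

\begin{theorem}\label{th:main}
Let $\kk$ be a field, and let $d$ be the largest size of a spherical
subset of $S$. Then
$\kk Z=\kk\otimes_\bZ Z\cong\Ext^*_{\kk\cN_W}(\kk,\kk)$ is a semiprime
Noetherian affine PI algebra of Gelfand--Kirillov dimension $d$. Its PI
degree is $2^e$, where
\[ e=\begin{cases}
\max_J\bigl(|J|-\lceil c(J)/2\rceil\bigr)&\operatorname{char}\kk\ne2,\\
\max_J\bigl(|J|-h(J)\bigr)&\operatorname{char}\kk=2,
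\end{cases} \]
and $J$ runs over the spherical subsets. The PI degree of $Z$ is that of
$\bQ Z$. If $\kk$ is algebraically closed, the dimensions of the simple
$\kk Z$-modules are exactly $1,2,4,\dots,2^e$.
\end{theorem}

We obtain this from a description of all the prime ideals, which also
sharpens Benson's theorem for the symmetric groups. A \emph{tube} is a
non-empty connected spherical subset of $S$. Two tubes are
\emph{orthogonal} if they are disjoint and not joined by an edge, and
\emph{compatible} if they are orthogonal or one contains the other. A
\emph{nested set} $N$ is a set of pairwise compatible tubes. Given
$T\in N$, we may conjugate the members of $N$ inside $T$ by the longest
element of $W_T$. These moves generate an equivalence relation on nested
sets, and we write $m_N$ for the size of the class $[N]$.

\begin{theorem}\label{th:main2}
Each class $[N]$ determines a prime ideal $I_N$ of $\kk Z$, and
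inverting one central element of $\kk Z/I_N$ gives
$\Mat_{m_N}(\kk^\tau G_N)$. Here $G_N$ is a poly-$\bZ$ group having
$\bZ^{|N|}$ as a normal subgroup of $2$-power index, and $\kk^\tau G_N$
is its group algebra twisted by signs. These localisations partition
the prime spectrum:
\[ \Spec\kk Z=\bigsqcup_{[N]}\Spec\kk^\tau G_N. \]
The minimal primes are the $I_N$, one for each class of maximal nested
sets.
\end{theorem}

For $S_n$, the minimal primes correspond to the unordered rooted binary
trees with $n$ leaves, and Example~\ref{eg:A} gives the PI degree of
each quotient. Theorem~\ref{th:main2} is proved in
Section~\ref{se:spec}, where we also classify the simple modules, and
Theorem~\ref{th:main} in Section~\ref{se:PI}. The PI degree of
$\kk Z/I_N$ turns out to be governed by an alternating form on a binary
code, and the table comes from optimising this code.

The last section concerns depth and duality. Write $L(S)$ for the
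\emph{nerve}, the simplicial complex of spherical subsets of $S$, and
$S_\infty$ for the union of the non-spherical components of $S$.

\begin{theorem}\label{th:main3}
The algebra $\kk Z$ is a finite module over a central polynomial
subalgebra $P$ with generators of degrees $2,4,\dots,2d$.
\begin{enumerate}
\item The depth of $\kk Z$ over $P$ is the depth of the
Stanley--Reisner ring $\kk[L(S)]$.
\item $\kk Z$ is Gorenstein if and only if $L(S_\infty)$ is a
$\kk$-homology sphere.
\item $\kk Z$ is Gorenstein for all fields $\kk$ if and only if $W$ is a
virtual Poincar\'e duality group.
\end{enumerate}
In particular, if $W$ is finite of rank $r$, then $\kk Z$ is Gorenstein
and is free of rank $2^rr!$ over $P$.
\end{theorem}

The proofs start from a presentation of $Z$ in all types
(Theorem~\ref{th:Ext}), for which we claim no priority. Besides
\cite{Benson}, the closest work is on magnitude homology, since the bar
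complex of $\cN_W$ is the magnitude complex of the Cayley graph modulo
$W$ (compare~\cite{AI}). Koizumi~\cite{K1} computed the magnitude
homology of the chamber graph of a real hyperplane arrangement in terms
of flags of faces, and Liu~\cite{Liu} computed the mod~$2$ cohomology
ring; see also~\cite{K2}. Our Proposition~\ref{pr:flags} is the
nilCoxeter form of Koizumi's localisation and periodicity theorems, and
our fine grading is the crossing vector used in~\cite{Liu}. The same
flags index De Concini and Salvetti's resolution for $W$~\cite{DS}. We
prove the presentation in full because the PI degree depends on its
exact signs.

Nested sets are due to De Concini and Procesi~\cite{DP}; for tubes and
the moves above see~\cite{CD,DJS}. Theorem~\ref{th:main2} is modelled on
the stratifications of Quillen~\cite{Q} and Goodearl and
Letzter~\cite{GL}, and on the theory of Noetherian semigroup
algebras~\cite{JO}. Benson and Lim~\cite{BL} use weights for a
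commutative subalgebra, much as we do, to study the affine nilCoxeter
algebra of type $\tilde A$ itself.\bigskip

\noindent
{\bf Convention.} Modules are left modules unless stated otherwise,
cohomological degrees are non-negative, and $0\in\bN$.

\section{The nilCoxeter algebra}

We use standard facts about Coxeter groups from~\cite{BB}. Let $V$ be
the geometric representation, with basis the simple roots $\alpha_s$,
of norm one. Let $V_J$ be the span of the $\alpha_s$ with $s\in J$. If
$J$ is spherical, $w_J$ denotes the longest element of $W_J$. The map
$\theta_J=-w_J$ on $V_J$ permutes the simple roots, and so also
permutes~$J$.

The algebra $\cN=\cN_W$ has a $\bZ$-basis $Y_w$ $(w\in W)$, where
$Y_uY_v$ is $Y_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$ and zero otherwise.
It is free on either side over its subalgebra $\cN_J=\cN_{W_J}$. The
$Y_w$ with $w\ne1$ span the augmentation ideal.

Let $\cR$ be the set of reflections, on which $W$ acts by conjugation,
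and set $\Gamma=\bZ\cR\rtimes W$. Give $Y_s$ the degree $(s,s)\in\Gamma$.
A word $s_1\dots s_p$ then has degree
\begin{equation}\label{eq:deg}
\Bigl(\,\sum_{i=1}^p s_1\dots s_{i-1}s_is_{i-1}\dots s_1,\ w\Bigr),
\qquad w=s_1\dots s_p.
\end{equation}
A reflection $t$ has odd coefficient here exactly when
$\ell(tw)<\ell(w)$, and for a reduced word no reflection is repeated. So
$\cN$ is $\Gamma$-graded. The degree of $Y_{w_J}$ is
$\delta_J=(\rho_J,w_J)$, where $\rho_J$ is the sum of the reflections in
$W_J$. The reflections in \eqref{eq:deg} all lie in $W_J$ if and only if
all the $s_i$ lie in $J$, as one sees from the first letter outside $J$.
Thus the set of letters in a word depends only on its degree. We call it
the \emph{content} of that degree.

Let $N$ be a nested set. Its maximal members are pairwise orthogonal, so
they are the components of its union $J$, and $J$ is spherical. For the
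same reason the members properly inside $T\in N$ cannot cover the
connected set $T$. We call the uncovered nodes the \emph{private} nodes
of $T$. Every node of $J$ is private for exactly one member. Hence
$|N|\le|J|$, and the members of $N$ are linearly independent as vectors
in $\bF_2^S$. We say that $N$ is \emph{complete} if $|N|=|J|$, that is,
if each $T\in N$ has just one private node $s_T$.

\begin{lemma}\label{le:nested}
\begin{enumerate}
\item Every nested set lies in a complete nested set with the same union.
\item Every function $f\colon S\to\mathbb R_{\ge0}$ with spherical
support is uniquely a sum $\sum_Ta_T1_T$ of multiples of indicator
functions of tubes, with $a_T\ge0$ and $\supp a$ nested. The function
$f$ is integer valued if and only if $a$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $T\in N$ has private nodes $s\ne s'$, the component of
$T\setminus\{s\}$ containing $s'$ is a new tube compatible with all of
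$N$. Adjoin it and repeat.

(2) The components of the sets $\{s\mid f(s)\ge x\}$, for $x>0$, form a
nested set. Take $a_T$ to be the measure of the set of $x$ for which $T$
is such a component. Conversely, given an expression of the stated form,
$T$ is such a component exactly when
$\sum_{U\supsetneq T}a_U<x\le\sum_{U\supseteq T}a_U$. This proves
uniqueness, and the last statement follows.
\end{proof}

By (2), the simplicial complex $\cK$ of nested sets is a subdivision of
$L(S)$.

If $T$ and $U$ are tubes with $w^{-1}V_T=V_U$, we write $U=T^w$. We
transport nested sets, and functions on them, with the same notation.
Transport preserves inclusion and orthogonality, as these can be read
from the subspaces. If $T$ and $U$ are compatible, then $U^{w_T}$ is
$\theta_TU$ when $U\subseteq T$, and is $U$ otherwise.

\section{The ring $Z$}

In this section $Z$ is defined by generators and relations. An
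\emph{oriented tube} $X$ is a subspace $V_T$, for a tube $T$, together
with an orientation. We write $\bar X$ for the opposite orientation,
$|X|$ for the dimension, and $w_X$, $\theta_X$ for $w_T$, $\theta_T$.

\begin{definition}\label{def:Z}
The ring $Z$ has a generator $z_X$ of degree $|X|$ for each oriented
tube $X$, and the following relations.
\begin{enumerate}
\item $z_{\bar X}=-z_X$.
\item $z_X\,z_{w_XX'}=(-1)^{|X||X'|+|X\cap X'|}\,z_{X'}\,z_{w_{X'}X}$ if
$X$ and $X'$ are compatible.
\item $z_Xz_{X'}=0$ if $X$ and $X'$ are not compatible.
\end{enumerate}
We fix an orientation of each tube $T$, write $z_T$ for the resulting
generator, and set $y_T=z_T^2$.
\end{definition}

For orthogonal tubes, (2) is graded commutativity. For $X'\subseteq X$,
replace $X'$ by $w_XX'$ and use $w_X=-\theta_X$ and
$\det(w_{X'}|X)=(-1)^{\ell(w_{X'})}$. Then (2) becomes
\begin{equation}\label{eq:rel}
z_Xz_{X'}=(-1)^{|X||X'|+\ell(w_{X'})}\,z_{\theta_XX'}\,z_X.
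\end{equation}
Applying these relations twice removes the signs, and gives
\begin{equation}\label{eq:zy}
z_T\,y_U=y_{U^{w_T}}\,z_T\qquad\text{for all compatible $T$ and $U$.}
\end{equation}
In particular the $y_T$ commute with each other. The elements
$\delta_T$, and hence the $w_T$, satisfy (2) without the sign. So $Z$ is
also $\Gamma$-graded, with $z_T$ in degree $\delta_T$.

Fix a total order on the tubes that refines inclusion. For a nested set
$N$ and $a\in\bZ^N$, set
\[ w(a)=\prod_{T\in N}w_T^{a_T},\qquad
\delta^a=\prod_{T\in N}\delta_T^{a_T},\qquad
z^a=\prod_{T\in N}z_T^{a_T}\quad(\text{if }a\in\bN^N), \]
with the factors in increasing order. We call $z^a$ a \emph{canonical
monomial}. Another choice of order only interchanges orthogonal tubes,
so it changes $z^a$ by at most a sign. If $T$ precedes $U$ in $N$ then
$U^{w_T}=U$. It follows that $N^{w(a)}$ is defined and is equivalent to
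$N$, and that
\[ \delta^a=\Bigl(\sum_Ta_T\rho_T,\ w(a)\Bigr). \]
Look at the coefficients of the simple reflections here. By
Lemma~\ref{le:nested}\,(2), different canonical monomials have different
$\Gamma$-degrees. By \eqref{eq:deg},
\begin{equation}\label{eq:descent}
\{s\in S\mid\ell(sw(a))<\ell(w(a))\}=\sum_Ta_TT\quad\text{in }\bF_2^S.
\end{equation}
So $w(a)=1$ if and only if every $a_T$ is even. We write $[T]$ for the
basis vector of $\bZ^N$ at $T$, and $\one$ for $\sum_{T\in N}[T]$.

\begin{lemma}\label{le:product}
Let $N$ be nested, $a,b\in\bZ^N$ and $w=w(a)$.
\begin{enumerate}
\item We have $\delta^a\delta^{b^w}=\delta^{a+b}$. If $a,b\in\bN^N$ then
$z^az^{b^w}=\pm z^{a+b}$, and the sign is $+$ when every $a_T$ is even.
\item A product of two canonical monomials is zero unless it has the
form in {\rm(1)} for some~$N$.
\end{enumerate}
In particular, the canonical monomials span $Z$.
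\end{lemma}
\begin{proof}
(1) Suppose first that $a=[T]$. Reorder $z^{b^w}$ so that the factors
indexed by proper subsets of $T$ come first. Moving $z_T$ past them
changes each $z_{\theta_TU}$ into $\pm z_U$, and the remaining indices
are fixed by $w_T$. The result is $\pm z^{[T]+b}$.

For general $a\ne0$, write $z^a=z_Tz^{a'}$ with $T$ the first member of
$\supp a$. Then $w_T$ fixes every member of $\supp a$. Induction, applied
to $N^{w_T}$, gives $z^{a'}z^{b^w}=\pm z^{(a'+b)^{w_T}}$, and the first
case finishes the argument. The same proof works with the
$\delta_T^{\pm1}$. The statement about the sign holds because $y_T$
commutes with all earlier factors, by \eqref{eq:zy}.

(2) By (1), $z^v\in z_UZ$ for each $U\in\supp v$. So $z_Tz^v=0$ unless
$\{T\}\cup\supp v$ is nested. Now let $z^az^v=z_Tz^{a'}z^v$ be non-zero.
By induction $v=(b')^{w(a')}$ and $z^{a'}z^v=\pm z^{a'+b'}$ for some
$b'\ge0$. Then $N'=\{T\}\cup\supp(a'+b')$ is nested, and we take
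$N=(N')^{w_T}$ and $b=(b')^{w_T}$.
\end{proof}

Part (1) also shows that every nested set equivalent to $N$ has the form
$N^{w(a)}$ with $a\in\bZ^N$.

\section{The cohomology ring}

The reduced bar complex of $\cN$ is $\Gamma$-graded, and has finite rank
in each degree $g$. Let $E_g$ be the cohomology of the dual of this
component. It is $\Ext^*(\bZ,\bZ\langle g\rangle)$ in the category of
$\Gamma$-graded $\cN$-modules, where $\bZ\langle g\rangle$ is the trivial
module in degree $g$. The Yoneda product makes $E(S)=\bigoplus_gE_g$ a
$\Gamma$-graded ring. In degrees with content inside $J$, the bar
complexes of $\cN$ and $\cN_J$ coincide, so $E(J)$ is the subring of
$E(S)$ formed by those degrees.

We use the nilCoxeter version of Deodhar's complex~\cite{Deodhar}. The
module $Q_I=\cN\otimes_{\cN_I}\bZ$ has as a basis the $Y_w$ such that $w$
has no right descent in $I$. Form the complex
\begin{equation}\label{eq:complex}
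0\to K^0\to\dots\to K^{|S|}\to0,\qquad
K^p=\bigoplus_{|I|=p}Q_I\otimes{\textstyle\bigwedge^p}\bZ^I,
\end{equation}
with differential
$x\otimes\lambda\mapsto\sum_{s\notin I}x_s\otimes(s\wedge\lambda)$, where
$x_s$ is the image of $x$ in $Q_{I\cup\{s\}}$. The summand belonging to
$Y_w$ is the exterior algebra on the generators that are not right
descents of $w$, and its differential is multiplication by their sum. It
is therefore exact, unless $W$ is finite and $w=w_S$.

If $W$ is finite, an orientation of $V$ identifies $K^{|S|}$ with $\bZ$.
Adjoining the kernel $\bZ Y_{w_S}\subseteq K^0$ gives an exact sequence,
and hence a class $\zeta_S\in E^{|S|}_{\delta_S}$. Doing this in each
$W_J$, we obtain a class $\zeta_J$ for each non-empty spherical $J$. It
changes sign with the orientation of $V_J$.

\begin{proposition}\label{pr:flags}
The products $\zeta_{J_1}\dots\zeta_{J_p}$, where $p\ge0$ and
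$\varnothing\ne J_1\subseteq\dots\subseteq J_p$ are spherical, form a
$\bZ$-basis of $E(S)$.
\end{proposition}
\begin{proof}
Suppose that $g$ has content $S\ne\varnothing$. For $I\ne S$, Shapiro's
lemma gives
\[ \Ext^*_\cN(Q_I,\bZ\langle g\rangle)\cong
\Ext^*_{\cN_I}(\bZ,\bZ\langle g\rangle)=0. \]
Now shift dimensions along \eqref{eq:complex}. If $W$ is infinite we get
$E_g=0$. If $W$ is finite, right multiplication by $\zeta_S$ is an
isomorphism $E_{g\delta_S^{-1}}\to E_g$. Applying this to every $W_J$
gives
\[ E(S)=\bZ\oplus\bigoplus_{J\ne\varnothing\text{ spherical}}E(J)\,\zeta_J, \]
with right multiplication by $\zeta_J$ injective on $E(J)$. Induction on
the cohomological degree completes the proof.
\end{proof}

\begin{lemma}\label{le:normal}
Let $W$ be finite of rank $r$, and let $\phi$ be the automorphism of
$\cN$ with $\phi(Y_s)=-Y_{\theta_Ss}$. Then
$\zeta_S\,x=(-1)^{ri}\phi^*(x)\,\zeta_S$ for all $x\in E^i(S)$.
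\end{lemma}
\begin{proof}
Replace $Q_I$ in \eqref{eq:complex} by the bimodule
$\cN\otimes_{\cN_I}\cN$, as Linckelmann and Schroll~\cite{LS} do for
Hecke algebras, and call the result $\hat K$. Its last term is $\cN$. Set
\[ \eta=\sum_{u\in W}(-1)^{\ell(u)}Y_u\otimes Y_{u^{-1}w_S}\in\hat K^0. \]
The terms for $u$ and $us$ cancel in $\cN\otimes_{\cN_{\{s\}}}\cN$, so
$\eta$ is a cycle. Moreover
\[ Y_s\eta=\sum_{\ell(su)>\ell(u)}(-1)^{\ell(u)}Y_{su}\otimes Y_{u^{-1}w_S}
=-\eta Y_{\theta_Ss}. \]
As $\eta$ contains the term $\pm Y_{w_S}\otimes1$, the bimodule
$\eta\cN$ is free of rank one on the right, and tensoring with it is
twisting by $\phi$. Consider the complex of bimodules
\[ 0\to\eta\cN\to\hat K^0\to\dots\to\hat K^{r-1}\to\cN\to0. \]
Its terms are free on the right, and $-\otimes_\cN\bZ$ turns it into the
exact sequence defining $\pm\zeta_S$. Filtering by powers of the
nilpotent augmentation ideal, we see that it is itself exact.

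It thus gives a map $\cN\to\eta\cN[r]$ in the derived category of
bimodules. This induces a natural transformation from the identity to
$\eta\cN[r]\otimes_\cN-$, whose value on $\bZ$ is $\pm\zeta_S$.
Naturality with respect to $x\colon\bZ\to\bZ[i]$ is the required
formula. As in the graded centrality of Hochschild classes, the sign
$(-1)^{ri}$ comes from interchanging the two shifts.
\end{proof}

\begin{theorem}\label{th:Ext}
The map $z_X\mapsto\zeta_X$ is an isomorphism
$Z\cong\Ext^*_\cN(\bZ,\bZ)$, and the canonical monomials form a
$\bZ$-basis. The Poincar\'e series is
$\sum_{J\text{ spherical}}(t/(1-t))^{|J|}$. For every field $\kk$ we
have $\kk Z\cong\Ext^*_{\kk\cN}(\kk,\kk)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:flags}, each $E^i(S)$ is free of finite rank.
Hence $\Ext^i_\cN(\bZ,\bZ)=\prod_gE^i_g$ equals $E^i(S)$, and the
universal coefficient theorem deals with the passage to $\kk$.

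We check the relations. If $I$ and $J$ are orthogonal spherical sets,
then $\cN_{I\cup J}=\cN_I\otimes\cN_J$, so $E(I\cup J)$ is the graded
tensor product of $E(I)$ and $E(J)$. Thus $\zeta_I$ and $\zeta_J$ commute
in the graded sense. Their product generates the component of degree
$\delta_{I\cup J}$, so it is $\pm\zeta_{I\cup J}$.

For $X'\subseteq X$ we apply Lemma~\ref{le:normal} to the parabolic
subgroup of $X$. The automorphism $Y_s\mapsto-Y_s$ multiplies
$\zeta_{X'}$ by $(-1)^{\ell(w_{X'})}$, and the diagram automorphism
$\theta_X$ takes it to $\zeta_{\theta_XX'}$. This gives \eqref{eq:rel}.

Let $T$ and $U$ be incompatible. Then $J=T\cup U$ is connected and
differs from $T$ and $U$. List its nodes $s_1,\dots,s_n$ so that each
initial segment is connected. The root $s_n\dots s_2\alpha_{s_1}$ has
support $J$, so its reflection $t$ lies in neither $W_T$ nor $W_U$.
Therefore $w_Ttw_T$ does not occur in the first coordinate
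$\rho_T+w_T\rho_Uw_T$ of $\delta_T\delta_U$. But this degree has content
$J$. A basis element with content $J$ has $J_p=J$, so every reflection
of $W_J$ occurs in its degree. Hence $\zeta_T\zeta_U=0$.

We now have a ring homomorphism $Z\to E(S)$. Split each $J_i$ into its
components. This shows that $\zeta_{J_1}\dots\zeta_{J_p}$ is the image of
$\pm z^a$, where $\sum_Ta_T1_T=\sum_i1_{J_i}$. By
Lemma~\ref{le:nested}\,(2), both the chains and the canonical monomials
are indexed in this way by the functions $S\to\bN$ with spherical
support. So a spanning set of $Z$ maps bijectively onto a basis, up to
signs, and the map is an isomorphism. Counting these functions gives the
Poincar\'e series.
\end{proof}

\section{The prime spectrum}\label{se:spec}

Let $\kk$ be a field. For a nested set $N$ put $z_N=z^{\one}$ and
$y_N=\prod_{T\in N}y_T$. By Lemma~\ref{le:product} and
Theorem~\ref{th:Ext}, the $y_T$ generate a copy $R$ of the
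Stanley--Reisner ring $\kk[\cK]$, and
\begin{equation}\label{eq:stars}
\kk Z=\bigoplus_{N\in\cK}Rz_N,\qquad
Rz_N\cong R/\ann(y_N)=\kk[\st N].
\end{equation}
Here $\st N$ consists of the $M$ for which $M\cup N$ is nested. For a
spherical set $J$, let $y_J$ be the product of the $y_T$ over the
components $T$ of $J$.

\begin{proposition}\label{pr:P}
For $1\le j\le d$, let $p_j$ be the sum of the $y_J$ over the spherical
sets of size $j$. The $p_j$ are central and algebraically independent,
and $\kk Z$ is a finite module over $P=\kk[p_1,\dots,p_d]$. Hence
$\kk Z$ is a Noetherian affine PI algebra of Gelfand--Kirillov
dimension~$d$.
\end{proposition}
\begin{proof}
Both $z_Ty_J$ and $y_Jz_T$ vanish unless all components of $J$ are
compatible with $T$. Transport by $w_T$ permutes the $J$ of size $j$ with
this property, so $p_j$ is central by \eqref{eq:zy}.

Take a point of the variety of $R$ other than the origin. The $T$ with
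$y_T\ne0$ there form a non-empty nested set, with union $J$ say. At this
point $y_I=0$ unless $I\subseteq J$, so $p_{|J|}=y_J\ne0$. Since $R$ has
Krull dimension $d$, the $p_j$ are a homogeneous system of parameters
for $R$. Now use \eqref{eq:stars}.
\end{proof}

Write $M\preceq N$ if $M$ is contained in a nested set equivalent to
$N$. A move on a subset of a nested set extends to a move on the whole
set, so this is a partial order on the classes.

\begin{definition}
Let $I_N\subseteq\kk Z$ be the span of the $z^a$ with
$\supp a\not\preceq N$, and set
\[ q_N=\sum_{M\in[N]}y_M,\qquad
G_N=\{\delta^a\mid a\in\bZ^N,\ N^{w(a)}=N\}. \]
\end{definition}

By Lemma~\ref{le:product}, the support of each factor in a non-zero
product of canonical monomials is $\preceq$ the support of the product.
So $I_N$ is an ideal. The same lemma shows that $G_N$ is a subgroup of
$\Gamma$. Let $H_N$ be its image in $W$. The kernel of $G_N\to H_N$ is
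$\{\delta^{2a}\}\cong\bZ^{|N|}$.

\begin{proposition}\label{pr:local}
The element $q_N$ is central and regular in $\kk Z/I_N$, and
\[ \Lambda_N:=(\kk Z/I_N)[q_N^{-1}]\cong\Mat_{m_N}(\kk^\tau G_N) \]
for a cocycle $\tau$ with values $\pm1$. We have $m_N|H_N|=2^{|N|}$, the
group $G_N$ is poly-$\bZ$, and $\kk^\tau G_N$ is a domain. In particular
$I_N$ is prime.
\end{proposition}
\begin{proof}
Work modulo $I_N$, so that monomials whose support has more than $|N|$
members vanish. Let $M\in[N]$. If $T\notin M$ then $z_Ty_M=y_Mz_T=0$,
and if $T\in M$ then $z_Ty_M=y_{M^{w_T}}z_T$. So $q_N$ is central. If
$\supp a\preceq N$, then $q_Nz^a$ is the sum of the monomials $y_Mz^a$
over those $M\in[N]$ containing $\supp a$. This sum is not empty, and
each of its terms determines $M$ and $a$. So $q_N$ is regular.

The $\varepsilon_M=q_N^{-1}y_M$ are orthogonal idempotents of $\Lambda_N$
with sum one. For $a\in\bZ^M$, the element
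$u_M^a=q_N^{-j}z^{a+2j\one}$ is independent of $j$ for large $j$. These
elements form a basis of $\varepsilon_M\Lambda_N$, and
$u_M^0=\varepsilon_M$. With $w=w(a)$, Lemma~\ref{le:product} gives
\[ u_M^a\,u_{M^w}^{b^w}=\pm u_M^{a+b},\qquad
u_M^a\,\varepsilon_{M'}=0\quad\text{for }M'\ne M^w. \]
Taking $b=-a$ shows that the $\varepsilon_M$ are all equivalent. So
$\Lambda_N$ is an $m_N\times m_N$ matrix ring over
$\varepsilon_N\Lambda_N\varepsilon_N$. The latter has basis the $u_N^a$
with $\delta^a\in G_N$, and is therefore a twisted group algebra
$\kk^\tau G_N$. Computing the rank of $\varepsilon_N\Lambda_N$ over the
Laurent polynomial ring spanned by the $u_N^{2a}$ gives
$2^{|N|}=m_N|H_N|$.

List $N$ in increasing order as $T_1,\dots,T_n$, and let $G_j$ consist of
the $\delta^a\in G_N$ with $\supp a\subseteq\{T_1,\dots,T_j\}$. For such
$a$, the element $w(a)$ fixes $T_j,\dots,T_n$, and so permutes
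$T_1,\dots,T_{j-1}$. Hence $G_j$ is a subgroup, and
$\delta^a\mapsto a_{T_j}$ is a non-zero homomorphism $G_j\to\bZ$ with
kernel $G_{j-1}$. Thus $\kk^\tau G_N$ is an iterated skew Laurent
extension of $\kk$, and is a domain. Finally, a ring is prime if it
becomes prime on inverting a central regular element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
The prime ideals $I_N$, with $N$ maximal, intersect in zero, and
$I_N\subseteq I_M$ if and only if $M\preceq N$. So $\kk Z$ is semiprime,
with the stated minimal primes.

The primes of $\Lambda_N$ correspond to the primes $\mathfrak p$ of
$\kk Z$ with $I_N\subseteq\mathfrak p$ and $q_N\notin\mathfrak p$. It
remains to show that each $\mathfrak p$ has this property for exactly
one class. Choose $N$ of least size with $I_N\subseteq\mathfrak p$. If
$N$ is empty then $q_N=1\notin\mathfrak p$. Otherwise let $\mathfrak a$
be the intersection of the $I_M$ with $M\preceq N$ and $|M|<|N|$. Then
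$\mathfrak a\not\subseteq\mathfrak p$. Modulo $I_N$, the ideal
$\mathfrak a$ is spanned by the monomials with support in $[N]$. A
non-zero product of three of these is $\pm z^a$, with support in $[N]$
and all exponents at least three, so it equals $\pm q_Nz^{a-2\cdot\one}$.
Hence $\mathfrak a^3\subseteq I_N+(q_N)$, and $q_N\notin\mathfrak p$.

If $M$ also has the property, then $q_N\notin I_M$ and $q_M\notin I_N$.
So $N\preceq M\preceq N$.
\end{proof}

Now let $\kk$ be algebraically closed. For $t\in(\kk^\times)^N$, let
$G_{N,t}\le G_N$ and $H_{N,t}\le H_N$ be the stabilisers of $t$. Then
\[ \Omega_{N,t}=\kk^\tau G_{N,t}/(y_T-t_T\mid T\in N) \]
is a twisted group algebra of the finite $2$-group $H_{N,t}$.

\begin{theorem}\label{th:simple}
Over an algebraically closed field, the simple $\kk Z$-modules are
classified by the choice of a class $[N]$, an $H_N$-orbit of points
$t\in(\kk^\times)^N$, and a simple $\Omega_{N,t}$-module $\Sigma$. The
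corresponding module has dimension $2^{|N|}\dim\Sigma/|H_{N,t}|$, which
is a power of two. In characteristic two, $\Sigma$ is unique and one
dimensional.
\end{theorem}
\begin{proof}
Simple modules are finite dimensional by Proposition~\ref{pr:P}, and have
prime annihilators. So by Theorem~\ref{th:main2} they are the simple
modules for the various $\Lambda_N$. Passing to $\kk^\tau G_N$ divides
the dimension by $m_N$.

By \eqref{eq:zy}, conjugation by $u_N^a$ in $\kk^\tau G_N$ permutes the
commuting units $y_T$ just as $w(a)$ permutes $N$. So Clifford theory
applies. A simple module is the sum of its simultaneous eigenspaces for
the $y_T$, and these form one orbit. Induction from the eigenspace at $t$
gives a bijection from the simple $\Omega_{N,t}$-modules to the simple
modules in which $t$ occurs. The resulting $\kk Z$-module has dimension
$m_N|H_N:H_{N,t}|\dim\Sigma$, as stated.

The cocycle of $\Omega_{N,t}$ can be taken to have values in the
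$2$-power roots of unity. So $\Sigma$ is a simple module for a finite
$2$-group, and the remaining assertions follow.
\end{proof}

\section{PI degree}\label{se:PI}

As in~\cite{Benson}, the PI degree of a semiprime Noetherian PI ring is
the largest PI degree of a quotient by a minimal prime. Equivalently, it
is the least $n$ such that the standard identity of degree $2n$
holds~\cite[Chapter~13]{MR}. This identity is multilinear. So $Z$ and
$\bQ Z$ have the same PI degree, and we may assume that $\kk$ is
algebraically closed. The PI degree of a prime affine $\kk$-algebra that
is finite over its centre is then the largest dimension of a simple
module~\cite[\S\S I.13, III.1]{BG}.

\begin{definition}
The \emph{code} of a nested set $N$ is
\[ C_N=\{a\in\bF_2^N\mid T^{w(a)}=T\text{ for all }T\in N\}. \]
We also regard $C_N$ as lying in $\bF_2^S$, by sending $a$ and $b$ to the
subsets $A=\sum_Ta_TT$ and $B=\sum_Tb_TT$.
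\end{definition}

By Lemma~\ref{le:product}, $C_N$ is a subspace, and $a\mapsto w(a)$
identifies it with the kernel of the action of $H_N$ on $N$.

\begin{lemma}\label{le:chi}
If $a,b\in\bN^N$ reduce modulo two to elements of $C_N$, then
$z^az^b=\chi(a,b)z^bz^a$, where
\[ \chi(a,b)=(-1)^{|A||B|+|A\cap B|}
\prod_{T\in N}\det(w(a)|V_T)^{b_T}\det(w(b)|V_T)^{a_T}. \]
If $N$ is complete then $\chi(a,b)=(-1)^{|A||B|+|A\cap B|}$.
\end{lemma}
\begin{proof}
By a \emph{frame} we mean a family $F=(F_T)_{T\in N}$ of oriented tubes,
obtained from $(V_T)_{T\in N}$ by applying an element of $W$ and choosing
orientations. Let $F\cdot T$ be the frame obtained by applying $w_{F_T}$
to every member of $F$. For a word in the alphabet $N$, set
\[ z(F,T_1T_2T_3\dots)=
z_{F_{T_1}}\,z_{(F\cdot T_1)_{T_2}}\,z_{(F\cdot T_1T_2)_{T_3}}\cdots. \]
Interchange two adjacent letters $T$ and $U$. By
Definition~\ref{def:Z}\,(2) and its unsigned version in $W$, the later
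frames are unchanged, and the product is multiplied by
$(-1)^{|T||U|+|T\cap U|}$.

Now take $F=(V_T)$, and let $\mathbf a$ and $\mathbf b$ be the increasing
words with multiplicities $a$ and $b$. Then $z(F,\mathbf a)=\pm z^a$,
$z(F,\mathbf b)=\pm z^b$, and
\[ z(F,\mathbf{ab})=(-1)^{|A||B|+|A\cap B|}z(F,\mathbf{ba}). \]
The frame $F\cdot\mathbf a=w(a)^{-1}F$ differs from $F$ only in its
orientations. Reversing $F_T$ multiplies $z(F,\mathbf b)$ by
$(-1)^{b_T}$, and so
\[ z(F,\mathbf{ab})=z(F,\mathbf a)\,z(F,\mathbf b)
\prod_T\det(w(a)|V_T)^{b_T}. \]
This and its analogue for $\mathbf{ba}$ give the first formula.

Suppose that $N$ is complete. Then $V_{T\setminus\{s_T\}}$ is the sum of
the $V_U$ with $U\in N$ and $U\subsetneq T$. So $w(a)$ acts on the line
$V_T/V_{T\setminus\{s_T\}}$, by a sign. The sign is $-1$ exactly when the
root $w(a)^{-1}\alpha_{s_T}$ is negative, which by \eqref{eq:descent}
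means that $s_T\in A$. Therefore $\det(w(a)|V_T)=(-1)^{|A\cap T|}$. The
two products of determinants are now both $(-1)^{|A\cap B|}$, and they
cancel.
\end{proof}

Thus $\chi$ is an alternating bicharacter on $C_N$. Let $i(N)$ be the
largest dimension of a subspace on which it is identically one as a
function with values in $\kk$.

\begin{proposition}\label{pr:PI}
The PI degree of $\kk Z/I_N$ is $2^{|N|-i(N)}$.
\end{proposition}
\begin{proof}
The product of the $y_T-y_U$, over ordered pairs of distinct members of
$N$, is a non-zero central element of the domain $\kk^\tau G_N$.
Inverting it does not change the PI degree of $\Lambda_N$, and leaves the
simple modules for which the coordinates of $t$ are distinct. For such
$t$ we have $H_{N,t}\cong C_N$. So $\Omega_{N,t}$ is a twisted group
algebra of an elementary abelian $2$-group, with commutator $\chi$. Its
simple modules all have dimension $|C_N|/2^{i(N)}$. Now apply
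Theorem~\ref{th:simple}.
\end{proof}

For complete $N$, let $h(N)=\dim C_N$, let $\nu(N)$ be the rank on $C_N$
of the symmetric form $\beta(A,B)=|A\cap B|\bmod2$, and set
$c(N)=2h(N)-\nu(N)$. Thus $c(N)\ge h(N)$. The code $C_N$ is the
$\beta$-orthogonal direct sum of the codes belonging to the components of
$\bigcup N$, so $h(N)$ and $c(N)$ are additive over these components.

\begin{lemma}\label{le:i}
Let $N$ be complete, with union $J$. Then $i(N)$ is $h(N)$ in
characteristic two, and $\lceil c(N)/2\rceil$ otherwise. If $J\in C_N$
then $c(N)\equiv|J|\pmod2$.
\end{lemma}
\begin{proof}
We may assume that $N$ is not empty. Its minimal members are singletons,
and these lie in $C_N$. So $\beta$ is not alternating, and $C_N$ has a
$\beta$-orthogonal basis~\cite{Albert}. As $\beta(A,A)\equiv|A|$, this
basis consists of $\nu=\nu(N)$ sets $A_1,\dots,A_\nu$ of odd size, and
$h(N)-\nu$ sets of even size lying in the radical of $\beta$.

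The latter also lie in the radical of the form $|A||B|+|A\cap B|$. On the
$A_j$, the matrix of this form has zeros on the diagonal and ones
elsewhere, so its rank over $\bF_2$ is $2\lfloor\nu/2\rfloor$. Outside
characteristic two, this gives
$i(N)=h(N)-\lfloor\nu/2\rfloor=\lceil c(N)/2\rceil$. In characteristic
two $\chi$ is trivial.

If $J\in C_N$, the coefficient of each $A_j$ in $J$ is $\beta(J,A_j)=1$.
Hence $|J|\equiv\nu\equiv c(N)$.
\end{proof}

\begin{lemma}\label{le:table}
Let $J$ be spherical. Every complete nested set $N$ with union $J$
satisfies $h(N)\ge h(J)$ and $c(N)\ge c(J)$, and some such $N$ gives
equality in both.
\end{lemma}
\begin{proof}
By additivity we may take $J$ connected, of size $r$. Every $T\in N$ with
$\theta_T=1$ lies in $C_N$, and these are linearly independent. Since $N$
contains a singleton, $c(N)\ge h(N)\ge1$.

In the last three rows of \eqref{eq:table} we have $r\ge2$ and
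$\theta_J=1$. So $J\in C_N$ as well, and $h(N)\ge2$. For $F_4$, the set
$N$ contains the components of $J\setminus\{s_J\}$, which has type $B_3$
or $A_1\times A_2$. Thus $N$ contains a tube of type $B_3$ or a second
singleton, and $h(N)\ge3$. The bounds for $c(N)$ in these three rows
follow from $c(N)\ge h(N)$ and $c(N)\equiv r\pmod2$.

To attain the bounds, let $N$ be a chain of tubes
$T_1\subset\dots\subset T_r=J$. Suppose that $T_j$, with $j\ge2$, is the
largest member of the support of some $a\in C_N$. Then
$w(a)\in W_{T_{j-1}}w_{T_j}$, so $\theta_{T_j}T_{j-1}=T_{j-1}$. Putting
$C_N$ in echelon form gives
\[ h(N)\le1+|\{j\ge2\mid\theta_{T_j}T_{j-1}=T_{j-1}\}|. \]
Except in types $E_6$ and $F_4$, there is a chain of types
$A_1\subset A_2\subset\dots\subset A_{r-1}\subset J$. For $E_6$ we take
$A_1\subset\dots\subset A_4\subset D_5\subset E_6$. In the first row of
the table, each $\theta_{T_j}$ with $j\ge 2$ moves $T_{j-1}$, so
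$h(N)=c(N)=1$. In the next two rows only the last step contributes, so
$C_N$ has basis $T_1$, $J$. Its Gram matrix is
$\left(\begin{smallmatrix}1&1\\1&r\end{smallmatrix}\right)$, so $c(N)$ is
$2$ for even $r$ and $3$ for odd $r$.

For $F_4$, number the nodes along the diagram and take
$T_j=\{1,\dots,j\}$. Then $C_N$ is spanned by $T_1$, $T_3$ and $T_4$, and
has the orthogonal basis $\{1\}$, $\{2,3\}$, $\{4\}$. So $h(N)=3$ and
$c(N)=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In view of Theorem~\ref{th:Ext} and Section~\ref{se:spec}, it remains to
find the PI degree and the dimensions of the simple modules. Maximal
nested sets are complete. So the PI degree of $\kk Z$ is the maximum of
$2^{|N|-i(N)}$ over the complete $N$, by Theorem~\ref{th:main2} and
Proposition~\ref{pr:PI}. By Lemmas~\ref{le:i} and~\ref{le:table}, this
is $2^e$.

By Theorem~\ref{th:simple}, the dimension of a simple module is a power
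of two, and it is at most the PI degree. Conversely, $2^{|N|-i(N)}$
occurs for every $N$. Let $N'$ be obtained from $N$ by deleting a maximal
member $T$. Every $w_U$ with $U\in N'$ fixes $T$, so
$C_{N'}=C_N\cap\bF_2^{N'}$. The bicharacters agree on this subspace of
codimension at most one, and hence $i(N)-1\le i(N')\le i(N)$. Thus the
deletion lowers $|N|-i(N)$ by zero or one. Passing in this way from an
optimal $N$ to the empty set, we meet every integer from $e$ to $0$.
\end{proof}

The same calculation covers the spin analogue of $\cN$. In the Clifford
algebra of $V$, the $\alpha_s$ and $-1$ generate a double cover of $W$.
Let $\gamma$ be a normalised cocycle for it, and let $\cN^\gamma$ be
$\cN$ with the product $Y_u*Y_v=\gamma(u,v)Y_uY_v$. In type $A$ this is
the super nilCoxeter algebra of Rosso and Savage~\cite{RS}.

\begin{corollary}
Over every field, $\Ext^*_{\kk\cN^\gamma}(\kk,\kk)$ is semiprime of PI
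degree $2^{\max_J(|J|-h(J))}$.
\end{corollary}
\begin{proof}
Multiplying $[Y_{u_1}|\dots|Y_{u_p}]$ by
$\prod_j\gamma(u_1\dots u_{j-1},u_j)$ identifies the two bar complexes.
It shows that the new cohomology ring is the twist by $\gamma$ of the
$W$-graded ring $\kk Z$. Products of monomials change only by signs, and
products with the $y_T$ do not change. So Section~\ref{se:spec} and
Proposition~\ref{pr:PI} still apply, with $\chi$ multiplied by the
commutator of $\gamma$.

Let $N$ be complete, and let $f_{s_T}$ be a unit vector of $V_T$
orthogonal to $V_{T\setminus\{s_T\}}$. These vectors are orthonormal. For
$a\in C_N$, the proof of Lemma~\ref{le:chi} shows that $w(a)$ is the
product of the reflections in the $f_s$ with $s\in A$. So it lifts to
$\pm\prod_{s\in A}f_s$, and the commutator of $\gamma$ is
$(-1)^{|A||B|+|A\cap B|}$. This cancels $\chi$, so that $i(N)=h(N)$, and
Lemma~\ref{le:table} applies.
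\end{proof}

\section{Examples}

\begin{example}\label{eg:A}
For $W=S_n$, tubes correspond to intervals $[i,j]$ with $i<j$, and
Definition~\ref{def:Z} is the presentation in~\cite{Benson}. A maximal
nested set is a planar rooted binary tree with $n$ leaves, and a move
replaces a subtree by its mirror image. So the minimal primes correspond
to unordered binary trees, and are counted by the
Wedderburn--Etherington numbers $1,1,2,3,6,11,23,\dots$ for
$n=2,3,4,\dots$.

Suppose that the tree has $\kappa$ pairs of sibling leaves. A permutation
preserving the leaf set of every subtree can only interchange such
pairs. So $C_N$ is spanned by $\kappa$ singletons, and the PI degree of
$\kk Z/I_N$ is
\[ 2^{\,n-1-\lceil\kappa/2\rceil}\quad(\operatorname{char}\kk\ne2),\qquad
2^{\,n-1-\kappa}\quad(\operatorname{char}\kk=2). \]
Benson's value $2^{n-2}$ is attained precisely by the trees with
$\kappa\le2$ in the first case, and by the unique tree with $\kappa=1$
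in the second.
\end{example}

\begin{example}
Here are some further values of the PI degree of $\kk Z$.
\[ \begin{array}{l|cccccccccccc}
&B_2&B_3&B_4&D_4&E_6&E_7&E_8&F_4&H_3&H_4&\tilde F_4&\tilde E_8\\ \hline
\operatorname{char}\kk\ne2&2&2&8&8&32&32&128&4&2&8&8&128\\
\operatorname{char}\kk=2&1&2&4&4&32&32&64&2&2&4&4&128
\end{array} \]
In the two affine cases the maximum is attained on subdiagrams of types
$B_4$ and $A_8$ respectively.
\end{example}

\section{Depth and duality}

We call $\kk Z$ \emph{Gorenstein} if it is free over $P$ and
$\kk Z/(p_1,\dots,p_d)$ is a Frobenius algebra. Given freeness, the
graded Nakayama lemma turns the second condition into the statement that
$\Hom_P(\kk Z,P)$ is isomorphic to a shift of $\kk Z$ as a graded
$\kk Z$-module.

A finite simplicial complex $\Delta$ is a \emph{$\kk$-homology sphere} if
the link of each face, including the empty face, has the reduced
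$\kk$-homology of a sphere of the dimension of that link. We allow
$\Delta=\{\varnothing\}$. This is a topological condition, and a join
satisfies it if and only if both factors do. We quote three results.
\begin{enumerate}
\item[(a)] The depth of $\kk[\Delta]$ is the least value of $|\sigma|+j+1$
for which the link of a face $\sigma$ has $\tilde H^j(-;\kk)\ne0$
(Hochster, see~\cite[\S5.3]{BH}). It depends only on $\kk$ and the
homeomorphism type of $\Delta$ (Munkres~\cite{Munkres}).
\item[(b)] The ring $\kk[\Delta]$ is Gorenstein if and only if deleting
the cone points of $\Delta$ leaves a $\kk$-homology sphere (Stanley,
see~\cite[Chapter~5]{BH}).
\item[(c)] The group $W$ is a virtual Poincar\'e duality group if and only
if $(W,S)$ is the product of a finite Coxeter system and one whose nerve
is a $\bZ$-homology sphere (Davis~\cite{Davis}).
\end{enumerate}

A tube that is not a component of $S$ is incompatible with an adjacent
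singleton. So the set $N_0$ of cone points of $\cK$ consists of the
spherical components of $S$.

\begin{proposition}\label{pr:Gor}
The algebra $\kk Z$ is Gorenstein if and only if $R=\kk[\cK]$ is
Gorenstein. In all cases the two have the same depth over $P$.
\end{proposition}
\begin{proof}
The link in $\st N$ of a face $\sigma$ is its link in $\cK$ if
$\sigma\supseteq N$, and is a cone otherwise. So by (a), each summand of
\eqref{eq:stars} has depth at least that of the summand $R$. This proves
the statement on depth. We may now assume that $R$ and $\kk Z$ are free
over $P$. Let $\omega=\Hom_P(R,P)$ be the canonical module of $R$.

Suppose that $\kk Z$ is Gorenstein. By \eqref{eq:stars},
$\Hom_P(\kk Z,P)$ is a direct sum of cyclic graded $R$-modules. Now $R$
is the part of $\kk Z$ of trivial $W$-degree, so it is an $R$-bimodule
summand. Hence $\omega$ is a summand of $\Hom_P(\kk Z,P)$. It is
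indecomposable, because its endomorphism ring is $R$. By the graded
Krull--Schmidt theorem it is cyclic, so $R$ is Gorenstein.

Conversely, suppose that $R$ is Gorenstein. Up to shifts we have
$\omega\cong R\cong Rz_{N_0}$, and so
$\Hom_P(\kk Z,P)\cong\Hom_R(\kk Z,Rz_{N_0})$. Let $\pi$ be the projection
of \eqref{eq:stars} onto $Rz_{N_0}$. It suffices to prove that the degree
preserving $\kk Z$-module map
\[ \Psi\colon\kk Z\to\Hom_R(\kk Z,Rz_{N_0}),\qquad\Psi(x)(x')=\pi(x'x), \]
is bijective.

Its kernel is $\Gamma$-graded, so it is spanned by canonical monomials.
Given $z^a$, put $v=a^{w(a)}$. Lemma~\ref{le:product} shows that
$z^vz^a=\pm z^{2v}$. As $N_0$ consists of cone points, it also shows that
$z_{N_0}z^{2v}$ is a non-zero element of $Rz_{N_0}$. So $\Psi$ is
injective.

To finish, we compare Poincar\'e series. By (b), the facets of $\cK$
containing a face $M$ intersect in $M\cup N_0$, since no link in a
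homology sphere is a cone. The ideal $\ann\ann(y_N)$ of $R$ is spanned by
the monomials whose support lies only in facets containing $N$. It is
therefore generated by $y_{N\setminus N_0}$. Thus
$\Hom_R(Rz_N,Rz_{N_0})$ is a copy of $\kk[\st N]$, generated by the map
$z_N\mapsto y_{N\setminus N_0}z_{N_0}$. This map has the same degree as
$z_{N'}$, where $N'$ is the symmetric difference of $N$ and $N_0$. We
have $\st N'=\st N$, and $N\mapsto N'$ permutes $\cK$. So by
\eqref{eq:stars} the source and target of $\Psi$ have the same
Poincar\'e series, and $\Psi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main3}]
The subalgebra $P$ is given by Proposition~\ref{pr:P}. Part (1) follows
from Proposition~\ref{pr:Gor} and (a), since $\cK$ is a subdivision of
$L(S)$.

The complex $\cK$ is the join of the nested set complexes of the
components of $S$. For a spherical component $T$,
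Lemma~\ref{le:nested}\,(2) shows that the nested sets of proper subsets
of $T$ subdivide the boundary of the simplex on $T$. So deleting $N_0$
from $\cK$ leaves a join of spheres with a subdivision of $L(S_\infty)$.
Part (2) now follows from Proposition~\ref{pr:Gor} and (b).

A complex is a $\bZ$-homology sphere if and only if it is a
$\kk$-homology sphere for every field. The nerve of a system with a
spherical component is a cone, so the second factor in (c) must be the
one generated by $S_\infty$. This proves (3).

If $W$ is finite of rank $r$, then $S_\infty$ is empty, and the
Poincar\'e series in Theorem~\ref{th:Ext} is $(1-t)^{-r}$. So the rank of
$\kk Z$ over $P$ is the value of $\prod_{j=1}^r(1-t^{2j})/(1-t)$ at
$t=1$, namely $2^rr!$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albert} A.~A. Albert, \emph{Symmetric and alternate matrices in
an arbitrary field, I}, Trans. Amer. Math. Soc. \textbf{43} (1938),
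386--436.

\bibitem{AI} Y.~Asao and S.~O. Ivanov, \emph{Magnitude homology is a
derived functor}, arXiv:2402.14466.

\bibitem{Benson} D.~J. Benson, \emph{The cohomology of the nilCoxeter
algebra}, arXiv preprint, July 2024.

\bibitem{BL} D.~J. Benson and K.~J. Lim, \emph{Simple modules for affine
nilCoxeter algebras}, arXiv:2607.24247.

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand,
\emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math.
Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Springer, 2005.

\bibitem{BG} K.~A. Brown and K.~R. Goodearl, \emph{Lectures on algebraic
quantum groups}, Birkh\"auser, 2002.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings},
revised ed., Cambridge University Press, 1998.

\bibitem{CD} M.~Carr and S.~L. Devadoss, \emph{Coxeter complexes and
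graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{Davis} M.~W. Davis, \emph{The cohomology of a Coxeter group with
group ring coefficients}, Duke Math. J. \textbf{91} (1998), 297--314.

\bibitem{DJS} M.~W. Davis, T.~Januszkiewicz, and R.~Scott,
\emph{Fundamental groups of blow-ups}, Adv. Math. \textbf{177} (2003),
115--179.

\bibitem{DP} C.~De~Concini and C.~Procesi, \emph{Wonderful models of
subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{DS} C.~De~Concini and M.~Salvetti, \emph{Cohomology of Coxeter
groups and Artin groups}, Math. Res. Lett. \textbf{7} (2000), 213--232.

\bibitem{Deodhar} V.~V. Deodhar, \emph{On some geometric aspects of
Bruhat orderings II}, J. Algebra \textbf{111} (1987), 483--506.

\bibitem{FS} S.~Fomin and R.~P. Stanley, \emph{Schubert polynomials and
the nilCoxeter algebra}, Adv. Math. \textbf{103} (1994), 196--207.

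\bibitem{GL} K.~R. Goodearl and E.~S. Letzter, \emph{Prime and primitive
spectra of multiparameter quantum affine spaces}, Trends in ring theory,
CMS Conf. Proc., vol.~22, Amer. Math. Soc., 1998, pp.~39--58.

\bibitem{JO} E.~Jespers and J.~Okni\'nski, \emph{Noetherian semigroup
algebras}, Springer, 2007.

\bibitem{K1} J.~Koizumi, \emph{Magnitude homology of tope graphs},
arXiv:2607.11863.

\bibitem{K2} J.~Koizumi, \emph{Magnitude and motivic zeta functions of
matroids}, arXiv:2609.07977.

\bibitem{LS} M.~Linckelmann and S.~Schroll, \emph{A two-sided
$q$-analogue of the Coxeter complex}, J. Algebra \textbf{289} (2005),
128--134.

\bibitem{Liu} Y.~Liu, \emph{Mod 2 magnitude cohomology ring of real
hyperplane arrangements}, arXiv:2608.24869.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative
Noetherian rings}, revised ed., Amer. Math. Soc., 2001.

\bibitem{Munkres} J.~R. Munkres, \emph{Topological results in
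combinatorics}, Michigan Math. J. \textbf{31} (1984), 113--128.

\bibitem{Q} D.~Quillen, \emph{The spectrum of an equivariant cohomology
ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem{RS} D.~Rosso and A.~Savage, \emph{Towers of graded superalgebras
categorify the twisted Heisenberg double}, J. Pure Appl. Algebra
\textbf{219} (2015), 5040--5067.

\end{thebibliography}

\end{document}
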